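\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\half{{\textstyle\frac12}}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\bar\epsilon}

\begin{document}

\title{ANALYTICAL SOLUTION FOR COARSE-GRAINED RANDOM CASCADES,
AND WHAT A SINGLE RECORD REVEALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known solution of random multiplicative cascades concerns densities
which, unless energy is conserved, differ from those obtained by
coarse-graining. We solve the coarse-grained field in closed form. We then
prove that a single record, with unknown origin, length unit and gain,
determines the branching generating function $Q(s,t)$ up to a term
$\gamma(s)+\gamma(t)-\gamma(s+t)$, and that cascades differing by such a term
cannot be told apart.
\end{abstract}

This note carries the analytical solution of Eggers, Greiner and
Lipa~\cite{EGL,GEL,GSE} from the field which a cascade generates to the field
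which an observer records. The mechanism is shown first on three bins and then
proved in general.

How much of a branching rule can be learnt from the field it produces? For the
densities generated step by step, the answer of Refs.~\cite{EGL,GEL,GSE} is
``all of it''. The cumulant generating function of their logarithms is a sum of
branching terms $Q$, and $Q$ fixes the joint law of the two multipliers, whereas
multifractal exponents involve only the marginals. Three obstacles lie between
this answer and an observation.

Observed densities are {\bf coarse-grained}. Without local energy conservation
they carry an extra random factor. Its law solves a nonlinear fixed-point
equation for which explicit solutions are known only in special
cases~\cite{KP,JGL}.

There may be only a {\bf single record}, with no absolute normalisation.
Ossiander and Waymire~\cite{OW} showed that, for a large class of cascades, one
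realisation determines the law of an individual multiplier. Resnick et
al.~\cite{RSGW} treated inference when energy is conserved. Neither case covers
an arbitrary dependence between sibling multipliers.

The {\bf grid} of the cascade is hidden. The usual remedy is to average over
translations, which has given one- and two-point cumulants~\cite{EDG,Cleve}.
Molchan~\cite{Mol03} showed that the law of a cascade essentially fixes its
branching number, but here the grid must be found from one realisation.

We deal with all three. Statement I below is a closed multivariate solution for
the coarse-grained field which needs neither a conservation law nor the fixed
point. Statements II and III give a necessary and sufficient condition for two
cascades to be indistinguishable in one record. To our knowledge, neither the
solution nor the condition has been given before.

\medskip
The model is the following. A binary address $\kappa$ of length $|\kappa|$
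labels a dyadic bin $I_\kappa$ of $I_\emptyset=[0,1]$, and $\kappa w$ denotes
concatenation. For each $\kappa$, a pair $(q_{\kappa0},q_{\kappa1})$ of positive
multipliers is drawn independently from one splitting function $p$. The
generated densities are $\epsilon_\emptyset=1$ and
$\epsilon_{\kappa k}=q_{\kappa k}\epsilon_\kappa$. We do not require $p$ to be
symmetric or to factorise. We assume throughout that, for some $1<h\le2$ and
$\delta>0$,
\begin{equation}\label{hyp}
 \la q_0+q_1\ra=2,\qquad
 \rho\equiv2^{-h}\la q_0^h+q_1^h\ra<1,\qquad
 \la q_0^{-\delta}+q_1^{-\delta}\ra<\infty .
\end{equation}
The branching generating function
\begin{equation}
 Q(s,t)=\ln\la q_0^sq_1^t\ra=\sum_{k,l}c_{k,l}\,\frac{s^kt^l}{k!\,l!}
\end{equation}
is then analytic near the origin. All generating functions below are taken near
the origin, where they are finite and determine the corresponding laws. As in
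Ref.~\cite{EGL}, the $c_{k,l}$ are called same-lineage cumulants if $kl=0$ and
splitting cumulants otherwise. The solution given there is
\begin{equation}\label{old}
 \ln\Bigl\la\exp\sum_{|\kappa|=J}\lambda_\kappa\ln\epsilon_\kappa\Bigr\ra
 =\sum_{|\kappa|<J}Q(\lambda_{\kappa0},\lambda_{\kappa1}),
 \qquad \lambda_\kappa=\lambda_{\kappa0}+\lambda_{\kappa1}.
\end{equation}

We recall the standard construction of the coarse-grained field~\cite{KP,Mol96}.
Let $X_w$, $|w|=n$, be independent copies of a centred variable $X$, independent
of the first $n$ steps. The von Bahr--Esseen inequality~\cite{BE}, which states
that $\la|\sum\xi_i|^h\ra\le2\sum\la|\xi_i|^h\ra$ for independent centred
$\xi_i$, can be applied conditionally on these steps. It gives
\begin{equation}\label{vbe}
 \Bigl\la\Bigl|2^{-n}\sum_w\epsilon_wX_w\Bigr|^h\Bigr\ra
 \le2\rho^n\la|X|^h\ra
\end{equation}
for a sum over any subset of generation $n$. Taking
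$X_w=\half(q_{w0}+q_{w1})-1$ shows that
$M_\kappa=\lim_n2^{-n}\sum_{|w|=n}\epsilon_{\kappa w}/\epsilon_\kappa$ exists
almost surely and in $L^h$. The limiting energy measure $\mu$ and its
coarse-grained densities are given by
\begin{equation}\label{dress}
 \be_\kappa\equiv2^{|\kappa|}\mu(I_\kappa)=\epsilon_\kappa M_\kappa .
\end{equation}
There are no atoms, since $\sum_{|\kappa|=n}\la\mu(I_\kappa)^h\ra\to0$. Each
$M_\kappa$ depends only on the multipliers below $\kappa$ and is a copy of the
total energy $M=\half(q_0M_0+q_1M_1)$. This variable is positive and has a
finite negative moment,\footnote{We have $P(M=0)=P(M=0)^2$ and $\la M\ra=1$, so
$M>0$. Put $f(t)=P(M\le e^{-t})$. If $M\le e^{-t}$, then either some
$q_i<2e^{-t/3}$ or both $M_i\le e^{-2t/3}$. Hence
$f(t)\le Ce^{-\delta t/3}+f(2t/3)^2$. Choose $t_0>0$ with $f(t_0)\le\frac14$ and
$Ce^{-\delta t_0/6}\le\frac14$, and then $0<\zeta\le\delta/6$ with
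$e^{-3\zeta t_0/2}\ge\frac12$. The bound $f(t)\le\frac12e^{-\zeta t}$ holds on
$[t_0,\frac32t_0]$, and the recursion extends it to all $t\ge t_0$.}
so $K(s)=\ln\la M^s\ra$ is analytic near zero. We call $\mu/M$ the {\bf shape}
of the realisation. It consists of all ratios of energies.

\medskip
Consider first just {\bf three bins}, $00$, $01$ and $1$, and form
\begin{equation}
 U=\ln\frac{\be_{00}}{\be_1},\qquad V=\ln\frac{\be_{01}}{\be_1},\qquad
 W=\ln\frac{\be_0}{\be_1}=\ln\frac{e^U+e^V}{2}.
\end{equation}
Equation (\ref{dress}) and the independence of different branchings give
\begin{align}
 \ln\la e^{sU+tV}\ra&=Q(s+t,-s-t)+K(-s-t)+Q(s,t)+K(s)+K(t),\label{uv}\\
 \ln\la e^{(s+t)W}\ra&=Q(s+t,-s-t)+K(-s-t)+K(s+t).
\end{align}
With the notation $\Delta\gamma(s,t)=\gamma(s)+\gamma(t)-\gamma(s+t)$, their
difference is
\begin{equation}\label{three}
 \ln\la e^{sU+tV}\ra-\ln\la e^{(s+t)W}\ra=Q(s,t)+\Delta K(s,t).
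\end{equation}
Thus ratios measure $Q$ up to a term of a very particular form. This suggests
calling two splitting functions {\bf equivalent}, $p\simeq p'$, if
\begin{equation}\label{equiv}
 Q'=Q+\Delta\gamma
\end{equation}
for some $\gamma$ which is analytic near zero and has $\gamma(0)=0$. (A prime
always refers to the second model.) By Eq.~(\ref{three}), two models with the
same law of $(U,V)$ are equivalent, with $\gamma=K-K'$.

The converse is less clear. More bins might reveal more, and the unknown $K$,
which depends nonlinearly on $p$, might itself betray a change (\ref{equiv}). To
exclude this we need a solution from which $K$ is absent.

\medskip
Such a solution comes from {\bf averaging logarithms} of the measured densities.
The same device recovers a Gaussian field from its multiplicative
chaos~\cite{BSS,Vihko}. Put $m=\half(c_{1,0}+c_{0,1})$ and
$\eta_\kappa=\half\ln(q_{\kappa0}q_{\kappa1})-m$, and define
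\begin{equation}\label{ydef}
 L_\kappa=\sum_{k\ge0}2^{-k}\sum_{|w|=k}\eta_{\kappa w},\qquad
 y_\kappa=\ln\epsilon_\kappa+L_\kappa .
\end{equation}
The $\eta$'s are independent and centred, and the $k$th term has variance
$2^{-k}\la\eta^2\ra$. The series therefore converges almost surely and in mean
square. Unlike $M$, the variable $L$ is linear in the logarithms, and its
generating function is explicit:
\begin{equation}\label{H}
 H(s)\equiv\ln\la e^{sL}\ra
 =\sum_{k\ge0}\Bigl[2^kQ\bigl(2^{-k-1}s,\,2^{-k-1}s\bigr)-ms\Bigr].
\end{equation}
Here the passage to the limit is justified by Fatou's lemma in one direction and
Jensen's inequality in the other. The $k$th term is $O(2^{-k})$, uniformly on a
small complex disc, so $H$ is analytic near zero. It is also finite at $s=h$,
because $(q_0q_1)^{h/2}\le\half(q_0^h+q_1^h)$.

The $y$'s can be measured. From $L_\kappa=\eta_\kappa+\half(L_{\kappa0}+L_{\kappa1})$
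we get $\half(y_{\kappa0}+y_{\kappa1})=y_\kappa+m$. Iterating this and using
Eq.~(\ref{dress}),
\begin{equation}
 2^{-n}\sum_{|w|=n}\ln\be_{\kappa w}
 =y_\kappa+nm+2^{-n}\sum_{|w|=n}\bigl(\ln M_{\kappa w}-L_{\kappa w}\bigr).
\end{equation}
The last term is an average of $2^n$ independent, identically distributed
variables. Its variance is $O(2^{-n})$, so it tends to $\la\ln M\ra$ almost
surely. For two bins $u,v$ of one generation the constants cancel:
\begin{equation}\label{fwd}
 y_u-y_v=\lim_{n\to\infty}2^{-n}\sum_{|w|=n}\ln\frac{\be_{uw}}{\be_{vw}} .
\end{equation}

Nothing is lost in passing to these differences. Apply Eq.~(\ref{vbe}) with
$X_w=e^{L_w}-\la e^L\ra$, which has a finite $h$th moment. By the
Borel--Cantelli lemma, $2^{-n}\sum e^{y_w}$, summed over the descendants of
$\kappa$ in generation $n$, tends almost surely to $\la e^L\ra\mu(I_\kappa)$.
Hence
\begin{equation}\label{back}
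 \frac{\mu(I_\kappa)}{M}=\lim_{n\to\infty}\;
 \sum_{|w|=n,\ I_w\subset I_\kappa}e^{y_w}\Big/\sum_{|w|=n}e^{y_w}.
\end{equation}
The ratio on the right involves only differences of $y$'s within a generation.
Neither (\ref{fwd}) nor (\ref{back}) contains any reference to $p$.

Finally, the $L_\kappa$ of generation $J$ are independent of each other and of
the first $J$ steps. The generating function of the $y_\kappa$ is therefore
(\ref{old}) plus $\sum_{|\kappa|=J}H(\lambda_\kappa)$. Along the tree this last
sum telescopes into
$H(\lambda_\emptyset)+\sum_{|\kappa|<J}\Delta H(\lambda_{\kappa0},\lambda_{\kappa1})$.
We have proved the following.

\begin{quote}
{\bf I.} {\it For every splitting function obeying (\ref{hyp}), the shape and
the differences $y_u-y_v$ determine each other almost surely through the
model-independent formulae (\ref{fwd}) and (\ref{back}). For every $J$,
\begin{equation}\label{new}
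 \ln\Bigl\la\exp\sum_{|\kappa|=J}\lambda_\kappa y_\kappa\Bigr\ra
 =H(\lambda_\emptyset)+\sum_{|\kappa|<J}\hat Q(\lambda_{\kappa0},\lambda_{\kappa1}),
 \qquad \hat Q=Q+\Delta H,
\end{equation}
with $H$ given by (\ref{H}). The joint law of the differences is obtained by
setting $\lambda_\emptyset=0$, so it depends on $\hat Q$ alone.}
\end{quote}

\noindent
Equation (\ref{new}) has the tree form of (\ref{old}). The common-ancestry rule
of Ref.~\cite{EGL} thus carries over to the measured field, apart from a root
term which drops out of differences. The same-lineage cumulants are unchanged.
Summing the geometric series in (\ref{H}), the splitting cumulants become
\begin{equation}\label{chat}
 \hat c_{k,l}=c_{k,l}-\frac1{2^n-2}\sum_{i=0}^n\binom ni c_{i,n-i},
 \qquad k,l\ge1,\quad n=k+l .
\end{equation}
In second order this reads $\hat c_{1,1}=-\half(c_{2,0}+c_{0,2})$: the covariance
$c_{1,1}$ of the siblings has disappeared.

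\medskip
We can now prove the {\bf converse}. Let $Q'=Q+\Delta\gamma$. Since
$\Delta\gamma$ has no linear term, $m'=m$. Equation (\ref{H}) then gives a
telescoping sum,
\begin{equation}
 H'(s)-H(s)=\sum_{k\ge0}\Bigl[2^{k+1}\gamma(2^{-k-1}s)-2^k\gamma(2^{-k}s)\Bigr]
 =\gamma_1s-\gamma(s),
\end{equation}
where $\gamma_1$ is the slope of $\gamma$ at zero. As $\Delta$ annihilates linear
functions, $\hat Q'=\hat Q$. By (\ref{new}), the differences of the $y$'s in each
generation then have the same law in both models. By (\ref{back}), so have the
shapes. Equal laws of the shapes in turn imply equal laws of $(U,V)$, which
closes the circle.

The function $\gamma$ can be eliminated from the criterion. Let
\begin{equation}\label{R}
 R=(\partial_s-\partial_t)\,\partial_s\partial_tQ ,
\end{equation}
and put $D=Q'-Q$. If $D=\Delta\gamma$, then $D$ vanishes on both axes and
$\partial_s\partial_tD$ depends only on $s+t$, so $R'=R$. Conversely, suppose
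that $D$ vanishes on the axes and $R'=R$. Then $\partial_s\partial_tD$ is a
function of $s+t$, and by integrating twice we can choose $\gamma$ with
$\partial_s\partial_t(D-\Delta\gamma)=0$. Since $D-\Delta\gamma$ vanishes on the
axes, it is zero. Altogether:

\begin{quote}
{\bf II.} {\it For two splitting functions obeying (\ref{hyp}), the following
are equivalent: (a) the shapes have the same law; (b) $(U,V)$ has the same law;
(c) $p\simeq p'$; (d) $\hat Q=\hat Q'$; (e) the marginal laws of $q_0$ agree,
those of $q_1$ agree, and $R=R'$.}
\end{quote}

\noindent
In particular, equivalent cascades can be generated together in such a way that
$\mu'$ is a multiple of $\mu$. One draws the common shape first, and then each
total energy from its conditional law.

The Taylor coefficients of $R$ are differences of splitting cumulants of equal
order. Exactly one combination of the $n-1$ splitting cumulants of order $n$ is
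therefore lost. What remains can be read off from Eqs.~(\ref{uv}) and
(\ref{three}). Writing $C$ for cumulants of the measured variables,
\begin{align}
 c_{k,0}&=C_k(U)-C_k(W),\qquad c_{0,k}=C_k(V)-C_k(W),\\
 c_{k+1,l}-c_{k,l+1}&=C_{k+1,l}(U,V)-C_{k,l+1}(U,V),\qquad k,l\ge1.\label{est}
\end{align}
Each bin $u$ supplies its own copy $(U_u,V_u)$, formed from $u00$, $u01$ and
$u1$. Within one generation these copies are independent, so $N$ bins estimate
each of these numbers with error $O(N^{-1/2})$.\footnote{Equation (\ref{est})
is also exact for a finite cascade with at least two steps below $u$. The
functions $K$ in (\ref{uv}) then depend on the remaining depth, but each is
still a function of $s$, $t$ or $s+t$ alone.}

\medskip
So far the grid was known. We now allow an {\bf arbitrary record}: any piece of
the field, seen with unknown origin, unknown length unit and an unknown
continuous gain. Two realisations $\mu$ and $\mu'$ can give the same record
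precisely when they {\it match}, meaning that
\begin{equation}\label{match}
 \mu'(B)=\int_{A(B)}G\,d\mu\qquad\mbox{for all Borel sets }B\subset I .
\end{equation}
Here $I$ is an interval of positive length, $A(x)=ax+b$ with $a>0$ maps $I$ into
$[0,1]$, and $G$ is positive and continuous. Matching is a symmetric relation.
Since $I$, $A$ and $G$ may depend on the realisations in any way, we need
properties which hold for all of them at once. We use two. Both rest on
Hoeffding's inequality~\cite{Hoe}: a sum of $N$ independent variables in $[0,1]$
exceeds its mean by $Nx$ with probability at most $e^{-2Nx^2}$.

The first property is a law of large numbers.
\begin{quote}
(T1) For every $\kappa$ and $d$, the empirical distribution of the vectors
$\bigl(\ln[\mu(I_{uw})/\mu(I_u)]\bigr)_{|w|=d}$, taken over the descendants $u$
of $\kappa$ in generation $n$, converges weakly as $n\to\infty$ to the law of the
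vector for $u=\emptyset$.
\end{quote}
These vectors are independent and identically distributed. Hoeffding's
inequality and the Borel--Cantelli lemma, applied to a countable
convergence-determining family of bounded test functions, show that (T1) holds
almost surely.

For the second property, call a bin {\it rough} if one of its descendants nine
generations down carries less than a fraction $e^{-\tau}$ of its energy. Fix
$\tau=\tau(p)$ so that this has probability at most $1/16$.
\begin{quote}
(T2) For all large $j$, every arithmetic progression in $[0,1)$ with step at
least $2^{-j}$ and with $N\ge j^2$ terms has at most $N/8$ terms in rough bins of
generation $j$.
\end{quote}
The terms $x+i\ell$, $0\le i<N$, occupy distinct bins, so $N\le2^j$ and the
roughness events are independent. A given progression therefore fails with
probability at most $e^{-N/128}\le e^{-j^2/128}$. The occupied bins are fixed by
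the position of the point $(x,\ell)$ relative to the lines
$x+i\ell=k2^{-j}$, $0\le k\le2^j$, of which there are at most $2^{2j+1}$. Now $n$
lines cut the plane into at most $2n^2+1$ vertices, edges and cells. Summing over
$N$, at most $2^{5j+4}$ sets of bins can occur. Since
$\sum_j2^{5j+4}e^{-j^2/128}<\infty$, (T2) holds almost surely.

Call a realisation {\it typical} for $p$ if it has no atoms, charges every bin
and obeys (T1) and (T2). For the uniform model $q_0=q_1=1$, only Lebesgue measure
is called typical. Let $\mu$ be typical for $p$ and $\mu'$ for $p'$, and suppose
that they match. We may shrink $I$ to a closed dyadic bin, so that $\ln G$ is
uniformly continuous. Assume for the moment that neither model is uniform. We
show that the two grids must then coincide, because the field jumps across its
own grid points and seldom elsewhere.

For a bin $u$ of generation $n$, consider the two bins of generation $n+d$ which
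touch its midpoint, and put
\begin{equation}
 T_u=\ln\frac{\mu'(I_{u10\cdots0})}{\mu'(I_{u01\cdots1})}.
\end{equation}
By (\ref{dress}), $T_u$ is a random walk of $d-1$ steps plus two terms whose laws
do not depend on $d$. Each step is the difference of independent copies of
$\ln q_0'$ and $\ln q_1'$, and it vanishes identically only in the uniform model.
Thus $|T_u|\to\infty$ in probability as $d\to\infty$. This follows from the law
of large numbers if the mean step is nonzero, and from the central limit theorem
otherwise. Choose $d_0\ge9$ such that $P(|T_u|\le\tau+1)<1/8$ for all $d\ge d_0$,
where $\tau=\tau(p)$.

Fix $d\ge d_0$ and let $n$ be large. The interval $I$ contains $N=2^n|I|$ bins of
generation $n$. By (T1) for $\mu'$, fewer than $N/8$ of them have
$|T_u|\le\tau+1$. Write $a=2^\nu a_0$ with $\nu$ an integer and $1\le a_0<2$, and
set $j=n+d-\nu-8$. The map $A$ sends the $N$ midpoints to a progression $x_i$ of
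step $\ell$, and the two small bins at each midpoint to $[x_i-r,x_i]$ and
$[x_i,x_i+r]$, where
\begin{equation}\label{scales}
 \ell=a_02^{d-8}\,2^{-j},\qquad r=a_02^{-8}\,2^{-j}.
\end{equation}
By (T2) for $\mu$, at most $N/8$ of the $x_i$ lie in rough bins of generation
$j$. So at least $3N/4$ indices have both a large jump and a bin which is not
rough. Call these indices good.

For a good index, the window $[x_i-r,x_i+r]$ cannot lie inside the bin of
generation $j$ which contains $x_i$. If it did, each half of the window, having
length $r\ge2\cdot2^{-j-9}$, would contain a bin of generation $j+9$. The
$\mu$-energies of the two halves would then differ by a factor of at most
$e^\tau$. For large $n$ the gain changes this ratio by a factor of at most $e$,
and we would have $|T_u|\le\tau+1$. Writing $\|\cdot\|$ for the distance to the
nearest integer, we conclude that
\begin{equation}\label{near}
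 \|2^jx_i\|\le2^jr<2^{-7}\qquad\mbox{for every good }i .
\end{equation}

Some two good indices are consecutive. Subtracting, we find
$\|a_02^{d-8}\|<2^{-6}$, and this holds for every $d\ge d_0$. Since
$\|2x\|=2\|x\|$ whenever $\|x\|\le\frac14$, a number whose successive doublings
all stay this close to the integers is a dyadic rational. Hence $a$ is a dyadic
rational. Next fix $d$ so large that $a_02^{d-9}$ is an integer. The midpoints
are multiples of $2^{-n-1}$, so $2^jx_i-2^jb$ is an integer. Equation
(\ref{near}) now gives $\|2^jb\|<2^{-7}$ for all large $j$, so $b$ is a dyadic
rational too. Exchanging the roles of $\mu$ and $\mu'$ shows that $1/a$ is also a
dyadic rational, and therefore $a$ is a power of two.

It follows that $A$ maps all sufficiently small bins in $I$ onto bins. The pair
$(U_u,V_u)$ of $\mu'$ differs from the pair of $\mu$ in the image bin only
through the variation of $\ln G$, which tends to zero uniformly as
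$|u|\to\infty$. By (T1), $(U,V)$ has the same law in both models.

The same conclusion holds if one of the models is uniform. The other realisation
then has a continuous positive density on an interval, so its $(U_u,V_u)$ tend to
zero uniformly there. By (T1), $U=V=0$ almost surely in both models. In view of
II we have proved:

\begin{quote}
{\bf III.} {\it Let $p$ and $p'$ obey (\ref{hyp}). Almost every realisation is
typical, and a typical realisation of $p$ can match a typical realisation of $p'$
only if $p\simeq p'$. Unless the models are uniform, a match also identifies
their grids at all small scales. Conversely, if $p\simeq p'$, the two cascades
can be coupled so that they match on all of $[0,1]$ with probability one. A single
record therefore determines the equivalence class of $p$, and nothing more.}
\end{quote}

\medskip
Let us see what this means for familiar models. The simplest equivalence moves a
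{\bf common factor} down one generation. Let $g$, $g_0$ and $g_1$ be independent
copies of a positive variable with unit mean, independent of the $q$'s. The
models $(gq_0,gq_1)$ and $(g_0q_0,g_1q_1)$ differ by $\Delta\gamma$ with
$\gamma(s)=\ln\la g^s\ra$. If $\ln g$ is a constant plus a small multiple of a
Poisson variable, every splitting cumulant is changed. No individual splitting
cumulant is thus, in general, a function of the record.

For {\bf log-infinitely divisible} models the classes can be written down
completely. Let $(\ln q_0,\ln q_1)$ have L\'evy measure $\Pi$. The operator in
(\ref{R}) removes the drift and the Gaussian part, leaving
\begin{equation}
 R(s,t)=\int xy(x-y)\,e^{sx+ty}\,\Pi(dx,dy).
\end{equation}
By uniqueness of the Laplace transform, two such models are equivalent if and
only if their marginals agree and their L\'evy measures agree away from the three
lines $x=0$, $y=0$ and $x=y$. For lognormal cascades $\Pi=0$. The correlation
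coefficient of $\ln q_0$ and $\ln q_1$ can then be moved from $-1$ to $+1$ without
any effect on the law of the shape.

One may also ask when a record can reveal a violation of {\bf energy
conservation}; see Ref.~\cite{Car} for recent interest in exchanging conserving
and non-conserving models. If $q_0+q_1=2$, then $K=0$, so by (\ref{three}) each
class has at most one conserving member. Suppose that $q_0$ and $q_1$ are
independent and not both constant, and that $p$ is equivalent to a conserving
$p'$. By II and (\ref{three}), $Q'=Q+\Delta K$. For $X_i=\half q_iM_i$ this reads
\begin{equation}
 \la X_0^sX_1^t\ra=\la M^{s+t}\ra\,
 \bigl\la(\half q_0')^s(\half q_1')^t\bigr\ra ,
\end{equation}
so the ratio $X_0/X_1$ is independent of the sum $X_0+X_1=M$. The $X_i$ are
independent. They are not constant, since that would force $M=1$, hence
$q_0+q_1=2$, and hence constant multipliers. Lukacs' theorem~\cite{Luk} states
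that two independent, positive, non-constant variables with independent sum and
ratio are gamma distributed with a common scale. Call their shape parameters
$\beta_0$ and $\beta_1$. From $\la(\half q_i)^s\ra=\la X_i^s\ra/\la M^s\ra$ we
obtain
\begin{equation}\label{beta}
 \half q_0\sim{\rm Beta}(\beta_0,\beta_1),\qquad
 \half q_1\sim{\rm Beta}(\beta_1,\beta_0).
\end{equation}
Conversely, the independent and the conserving model with these marginals obey
(\ref{equiv}) with
$\gamma(s)=\ln[\Gamma(\beta_0+\beta_1+s)/\Gamma(\beta_0+\beta_1)]$. Among random
cascades with independent multipliers, the family (\ref{beta}) is therefore the
only one which can pass for a conserving cascade. It includes the pair with
$\beta_0=\beta_1=3.2$, based on the turbulence data of Ref.~\cite{SS}, whose
branching functions are contrasted in Ref.~\cite{GSE}. For the independent
symmetric beta model, Jouault, Greiner and Lipa~\cite{JGL} already used the gamma
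law of $M$. They saw in simulations that the measured multipliers return to the
beta form and appear independent of their parents.

The {\bf $p$-model and $\alpha$-model} of Ref.~\cite{EGL} remain
distinguishable. In both, each multiplier equals $1\pm\beta$ with equal
probability, where $0<\beta<1$. The most general splitting function with these
marginals has a correlation coefficient $\varrho\in[-1,1]$. With
$\theta=\half\ln[(1+\beta)/(1-\beta)]$, its branching function is
\begin{equation}
 Q(s,t)=\half(s+t)\ln(1-\beta^2)
 +\ln\bigl[\cosh\theta s\cosh\theta t+\varrho\sinh\theta s\sinh\theta t\bigr].
\end{equation}
Through third order, the $\hat c_{k,l}$ do not depend on $\varrho$. In fourth
order $c_{3,1}=-2\varrho\theta^4$ and $c_{2,2}=-2\varrho^2\theta^4$, so
Eq.~(\ref{est}) measures
\begin{equation}
 c_{3,1}-c_{2,2}=2\varrho(\varrho-1)\,\theta^4 .
\end{equation}
This vanishes for the $\alpha$-model ($\varrho=0$). It equals $4\theta^4$ for the
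$p$-model ($\varrho=-1$) and for no other admissible $\varrho$, so the $p$-model
is alone in its class.

\medskip
We end with some consequences and limits. The claim of Ref.~\cite{EGL} that
logarithmic cumulants contain more than multifractal exponents survives
coarse-graining, and the surplus can now be named. Beyond the two marginals, a
record contains exactly the function $R$. For symmetric splitting functions, its
first nontrivial coefficient is the fourth-order quantity $c_{3,1}-c_{2,2}$.

To fix the remaining function $\gamma$ one needs information of another kind. An
ensemble of complete cascades with calibrated normalisation gives the law of $M$,
and hence $Q$ through (\ref{three}). Resolving the last step of a finite cascade
gives access to the generated densities, to which (\ref{old}) applies.

Statements I--III concern infinitely deep binary cascades obeying (\ref{hyp}).
Models with vanishing multipliers, and log-stable models without negative
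moments, are not covered. Statement III is a uniqueness result, and it gives no
rate at which the grid can be located from finitely many data.

\end{document}
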